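# A short elementary proof of the Gonçalves–Zagier theorem on Strichartz estimates with parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonçalves and Zagier diagonalized the quadratic form behind the one-dimensional $L^6$ Strichartz inequality on functions of prescribed parity. We give a short, self-contained proof of their full theorem. The diagonalization reduces to the fact that a triangular Gram matrix is diagonal. The eigenvalues are then expressed through the moments of one function of an angle, and the triangle inequality locates the largest ones. The proof uses no theory of spherical harmonics, no quoted estimates for special functions, and no computer. It also shows that $1/4$ is never an eigenvalue.

## 1. The theorem and its background

Let $u_f=e^{it\Delta}f$ be the solution of the Schrödinger equation on $\mathbb R^3$ with initial datum $f$, and put
$$Q(f)=\sqrt{12}\iint_{\mathbb R^2}|u_f((y,y,y),t)|^2\,dy\,dt .$$
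As usual, $Q$ is defined on Schwartz functions and extended to $L^2$ by continuity, which Step 1 below justifies. For $\kappa\in\{0,1,2,3\}$, let $L^2_\kappa\subset L^2(\mathbb R^3)$ consist of the functions that are odd in the first $\kappa$ variables and even in the others. Set
$$N(w)=\Bigl(1-\tfrac23w+w^2\Bigr)^{-1/2}=\sum_{n\ge0}p_nw^n,$$
$$G_\kappa(w)=\frac18\Bigl(\frac1{1-w}+\frac{(-1)^\kappa}{1+w}\Bigr)+\frac{3-2\kappa}8\bigl(N(w)+(-1)^\kappa N(-w)\bigr)=\sum_{n\ge0}\lambda_nw^n .$$
These are the four series of [GZ]. Their coefficients are
$$\lambda_n=\begin{cases}\tfrac14\bigl(1+(3-2\kappa)p_n\bigr)&\text{if } n\equiv\kappa \pmod 2,\\ 0&\text{otherwise.}\end{cases}\tag{1}$$
Write $\Lambda_\kappa=\{\lambda_n:n\ge0\}$.

**Theorem** (Gonçalves–Zagier [GZ]).

**(a)** *There is an orthogonal decomposition $L^2_\kappa=\bigoplus_{\lambda\in\Lambda_\kappa}V_\kappa(\lambda)$ such that*
$$Q(f)=\sum_{\lambda}\lambda\,\|f_\lambda\|^2\qquad(f\in L^2_\kappa),$$
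*where $f_\lambda$ is the component of $f$ in $V_\kappa(\lambda)$. In polar coordinates, $V_\kappa(\lambda)=L^2(r^2dr)\otimes W(\lambda)$, where $W(\lambda)\subset L^2(S^2)$ has dimension $\#\{n:\lambda_n=\lambda\}$.*

**(b)** *The largest eigenvalues $\alpha_\kappa=\max\Lambda_\kappa$ are $\alpha_0=1$, $\alpha_1=\alpha_2=\frac13$ and $\alpha_3=\frac59$.*

**(c)** *For $\kappa=0,1,2,3$ respectively, $V_\kappa(\alpha_\kappa)$ consists of the $L^2$ functions of the form*
$$g(|x|),\qquad x_1g(|x|)+x_1P(x)h(|x|),\qquad x_1x_2\,g(|x|),\qquad x_1x_2x_3\,g(|x|),$$
*where $P(x)=x_1^4-5(x_2^2+x_3^2)x_1^2+15(x_2^4-5x_2^2x_3^2+x_3^4)$.*

### Previous work

The sharp $L^6$ Strichartz inequality without a parity condition is due to Foschi [F] and to Hundertmark and Zharnitsky [HZ]. The latter wrote the Strichartz norm in terms of an orthogonal projection, and Carneiro [C] generalized their identity.

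The simplest proof of the Theorem that I know is the original one in [GZ, §2]. It has three ingredients:

1. Carneiro's identity, which is quoted.
2. The decomposition into spherical harmonics, the uniqueness of zonal harmonics, and their description by Gegenbauer polynomials.
3. The bound $|p_n|\le(3/(\sqrt2\,\pi n))^{1/2}$, followed by a computation of 1000 eigenvalues. This bound, stated there without proof, is a case of Bernstein's sharp inequality for Legendre polynomials. The cutoff 1000 is generous, and the computation also gives the second largest eigenvalues.

A second, more technical approach through Laguerre polynomials appears in [GZ, §3]. Suzuki [S] recently treated the analogous problem for even functions on $\mathbb R^4$, again with spherical harmonics.

### What is new

The contribution of this note is a simpler proof.

- Ingredient 2 is replaced by reading off one leading coefficient from the binomial theorem.
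- That coefficient appears as a moment of a function bounded by $1$. So ingredient 3 is replaced by the triangle inequality and eight small integers.
- The projection identity of [HZ, C] is kept, but it is proved in a few lines from Plancherel's theorem.

The moment formula also shows that $1/4$ is never a coefficient of $G_\kappa$ (Section 3). This was checked up to $n=10^5$, and left unproved, in a footnote to the arXiv version of [GZ].

The idea of diagonalizing a symmetric averaging operator by noting that it preserves polynomial degree is borrowed from work of Carlen, Carvalho and Loss on the Kac model [CCL]; see also Carlen, Geronimo and Loss [CGL]. The reader will recognize the $q_n$ below as normalized Legendre polynomials, and (2) as Laplace's integral. No facts about them are assumed, and no result from the references is used.

## 2. Proof

Write $\mathbb E$ for the average over $\theta\in[0,2\pi]$. Then
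$$p_n=\mathbb E\,\zeta^n,\qquad\text{where}\quad \zeta=\tfrac13\bigl(1+i\sqrt8\cos\theta\bigr).\tag{2}$$
Indeed, for small $w$, the elementary integral $\mathbb E\,(a-b\cos\theta)^{-1}=(a^2-b^2)^{-1/2}$ gives
$$\mathbb E\,(1-w\zeta)^{-1}=\bigl((1-\tfrac w3)^2+\tfrac89w^2\bigr)^{-1/2}=N(w).$$

Let $R_\theta$ be the rotation by $\theta$ about the axis $e=(1,1,1)/\sqrt3$, and let $Af(x)=\mathbb E\,f(R_\theta x)$. Both on $L^2(\mathbb R^3)$ and on $L^2(S^2)$, the operator $A$ is the orthogonal projection onto the functions invariant under all $R_\theta$.

### Step 1. The identity $Q(f)=\|Af\|^2$

In frequency space, use the coordinates $\eta=e\cdot\xi$, $\tau=|\xi|^2$ and the angle $\theta$ about $e$. Then $d\xi=\frac12\,d\eta\,d\tau\,d\theta$. For Schwartz $f$, with the unitary Fourier transform,
$$u_f((y,y,y),t)=\frac1{(2\pi)^{3/2}}\int e^{i(\sqrt3\,y\eta-t\tau)}\hat f(\xi)\,d\xi=\frac{\pi}{(2\pi)^{3/2}}\iint_{\tau>\eta^2}e^{i(\sqrt3\,y\eta-t\tau)}A\hat f\;d\eta\,d\tau .$$
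Plancherel's theorem in the plane gives
$$Q(f)=\pi\iint_{\tau>\eta^2}|A\hat f|^2\,d\eta\,d\tau=\|A\hat f\|^2=\|Af\|^2.\tag{3}$$
The last equality holds because the Fourier transform commutes with rotations. Thus $Q$ extends continuously to $L^2(\mathbb R^3)$, and $Q(f)=\|Af\|^2$ there.

### Step 2. Diagonalization

We work on the unit sphere, with variable $\omega$, and put $z=e\cdot\omega$. The range of $A$ consists of the $L^2$ functions of $z$. Apply Gram–Schmidt to $1,z,z^2,\dots$. By Weierstrass's theorem this gives an orthonormal basis $q_0,q_1,\dots$ of the range of $A$, in which $q_n$ is a polynomial in $z$ of degree $n$.

The orthogonal projection onto the functions of the prescribed parity is
$$\Pi\varphi(\omega)=\frac18\sum_{\varepsilon\in\{\pm1\}^3}\varepsilon_1\cdots\varepsilon_\kappa\;\varphi(\varepsilon_1\omega_1,\varepsilon_2\omega_2,\varepsilon_3\omega_3).$$

**Lemma.** $A\Pi z^n=\lambda_nz^n+(\text{a polynomial in } z\text{ of degree less than }n)$.

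*Proof.* Let $v$ be a unit vector and $c=v\cdot e$. Up to a shift of $\theta$,
$$v\cdot R_\theta\omega=cz+\sqrt{1-c^2}\,\sqrt{1-z^2}\,\cos\theta .$$
Odd powers of $\cos\theta$ have mean zero, so
$$A\bigl[(v\cdot\omega)^n\bigr]=\sum_k\binom n{2k}(cz)^{n-2k}(1-c^2)^k(1-z^2)^k\;\mathbb E\cos^{2k}\theta .$$
This is a polynomial in $z$ of degree at most $n$, and its coefficient of $z^n$ is $\mathbb E\,(c+i\sqrt{1-c^2}\cos\theta)^n$. That coefficient is $1$ if $c=1$, and by (2) it is $p_n$ if $c=\frac13$.

Now $\Pi z^n=\frac18\sum_\varepsilon\varepsilon_1\cdots\varepsilon_\kappa\,(\varepsilon\cdot\omega/\sqrt3)^n$. If $n-\kappa$ is odd, the terms $\varepsilon$ and $-\varepsilon$ cancel. Otherwise they are equal, and $\Pi z^n$ is $\frac14$ times the sum of four terms:

- the term $\varepsilon=(1,1,1)$, which has $c=1$ and sign $+1$;
- the three terms where $\varepsilon$ has exactly one entry $-1$, which have $c=\frac13$ and signs adding up to $3-2\kappa$.

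Comparison with (1) proves the lemma. ∎

Put $Y_n=\Pi q_n$. By the Lemma, $A\Pi q_n-\lambda_nq_n$ is a combination of $q_0,\dots,q_{n-1}$. So for $n\le m$,
$$\langle Y_n,Y_m\rangle=\langle \Pi q_n,q_m\rangle=\langle A\Pi q_n,q_m\rangle=\lambda_n\delta_{nm}.$$
Thus **the $Y_n$ are orthogonal and $\|Y_n\|^2=\lambda_n$.**

For $\lambda\ne0$, let $W(\lambda)$ be the closed span of the $Y_n$ with $\lambda_n=\lambda$. Let $W(0)$ be the orthogonal complement of all the $Y_n$ in $\Pi L^2(S^2)$. If $\varphi=\Pi\varphi$ has components $\varphi_\lambda\in W(\lambda)$, then Parseval's identity gives
$$\|A\varphi\|^2=\sum_n|\langle\varphi,q_n\rangle|^2=\sum_n|\langle\varphi,Y_n\rangle|^2=\sum_\lambda\lambda\,\|\varphi_\lambda\|^2 .$$
Apply this to $\varphi(\omega)=f(r\omega)$, integrate against $r^2dr$, and use (3). This gives the decomposition in (a).

The dimension of $W(\lambda)$ is clear for $\lambda\neq0$. For $\lambda=0$, choose two variables of the same parity. Every $Y_n$ is symmetric in them, so $W(0)$ contains all functions in $\Pi L^2(S^2)$ that are antisymmetric in them. Hence $W(0)$ has infinite dimension, as required. This proves (a).

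### Step 3. The largest eigenvalue

We have $9|\zeta|^2=1+8\cos^2\theta=|2+e^{2i\theta}|^2$, so $|\zeta|\le1$. Hence for all $n\ge8$,
$$|p_n|\le\mathbb E\,|\zeta|^8=\frac{\mathbb E\,|(2+e^{2i\theta})^4|^2}{3^8}=\frac{16^2+32^2+24^2+8^2+1^2}{6561}=\frac{1921}{6561}<\frac13 .$$
For smaller $n$, expand (2) using $\mathbb E\cos^{2k}\theta=4^{-k}\binom{2k}k$:
$$3^np_n=\sum_k(-2)^k\binom{2k}k\binom n{2k}=1-4\binom n2+24\binom n4-160\binom n6+\cdots.\tag{4}$$

| $n$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $3^np_n$ | $1$ | $1$ | $-3$ | $-11$ | $1$ | $81$ | $141$ | $-363$ |

Therefore
$$p_0=1,\quad p_1=p_5=\tfrac13,\quad p_2=-\tfrac13,\quad p_3=-\tfrac{11}{27},\quad\text{and}\quad|p_n|<\tfrac13\ \text{ for all other } n .$$
By (1), among $n\equiv\kappa\pmod 2$ we must maximize $p_n$ if $\kappa\le1$ and minimize it if $\kappa\ge2$. So $\lambda_n$ is largest exactly when $n=\kappa$, or when $\kappa=1$ and $n=5$. The maximal values are $1,\frac13,\frac13,\frac59$. This proves (b).

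### Step 4. The top eigenspaces

The projection $\Pi$ kills every monomial of degree at most $\kappa$ except $\omega_1\cdots\omega_\kappa$. So $Y_\kappa$ is a multiple of $\omega_1\cdots\omega_\kappa$, and it is nonzero because $\|Y_\kappa\|^2=\alpha_\kappa$.

It remains to find $Y_5$ when $\kappa=1$. The height $z$ is uniformly distributed on $[-1,1]$, and the odd polynomial $63z^5-70z^3+15z$ is orthogonal there to $z$ and $z^3$. So, with $s=\sqrt3\,z=\omega_1+\omega_2+\omega_3$, the polynomial $q_5$ is proportional to $21s^5-70s^3+45s$.

Put $a=\omega_1^2$, $b=\omega_2^2+\omega_3^2$ and $d=\omega_2^2\omega_3^2$. Keeping the monomials that are odd in $\omega_1$ and even in $\omega_2,\omega_3$, and using $a+b=1$, we get
$$\begin{aligned}\Pi(21s^5-70s^3+45s)&=\omega_1\bigl[21(a^2+10ab+5b^2+20d)-70(a+3b)(a+b)+45(a+b)^2\bigr]\\&=-4\omega_1\,(a^2-5ab+15b^2-105d)\\&=-4\,\omega_1P(\omega).\end{aligned}$$
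Substituting $\omega=x/|x|$ and absorbing powers of $|x|$ into $g$ and $h$ proves (c). The proof of the Theorem is complete. ∎

## 3. Two complements

Neither of the following is needed for the Theorem.

**Proposition.** *The number $\frac14$ is not a coefficient of any $G_\kappa$. Every nonzero coefficient occurs only finitely often.*

*Proof.* By (4), $3^np_n$ is an odd integer. So $p_n\neq0$, and (1) gives $\lambda_n\ne\frac14$. Since $|\zeta|<1$ almost everywhere, $p_n\to0$ by dominated convergence. Thus the nonzero $\lambda_n$ tend to $\frac14$ without ever equalling it. ∎

**The second largest eigenvalues.** These give the sharp stability constants in [GZ], and the argument of Step 3 finds them too. For $n\ge24$,
$$|p_n|\le\mathbb E\,|\zeta|^{24}=3^{-24}\sum_k4^k\binom{12}k^2<0.172 .$$
By (4), the values of $p_n$ for $8\le n\le 23$ are, to three decimals:

- for $n=8,10,\dots,22$: $\ -.273,\ .230,\ -.103,\ -.047,\ .158,\ -.191,\ .140,\ -.035$;
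- for $n=9,11,\dots,23$: $\ -.024,\ .169,\ -.222,\ .177,\ -.064,\ -.063,\ .151,\ -.168$.

So for $\kappa=0,1,2,3$ the second largest eigenvalue is $\lambda_n$ with $n=10,15,8,13$ respectively, in agreement with [GZ].
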